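\documentclass[a4paper,12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newcommand*{\ol}{\overline}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\N}{\mathbb N}
\newcommand*{\R}{\mathbb R}
\newcommand*{\cF}{\mathcal F}
\newcommand*{\cH}{\mathcal H}
\newcommand*{\cW}{\mathcal W}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}

\title{Wasserstein rates beyond $1/4$ for random bit approximations of continuous Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ankirchner, Kruse and Urusov approximate one-dimensional continuous strong Markov processes by coin tossing Markov chains. They obtain the Wasserstein rate $1/4$ at fixed times and every rate below $1/4$ for paths. We improve both results under the same assumptions, which require no regularity of the speed measure. In the $p$-th Wasserstein distance we obtain every rate below $\min\{\frac12,\frac14+\frac1{2p}\}$ at fixed times and, for $p<2$, every rate below $\min\{\frac13,\frac1{2p}\}$ for paths. For the class of schemes with one-step precision $O(h^{3/2})$ we show that the first exponent is optimal for all $p$, that the second is optimal for $p\ge3/2$, and that the path rate $1/4$ cannot be exceeded for $p\ge2$.
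\end{abstract}

\section*{Introduction}

This article concerns the speed at which the random bit Markov chains of \cite{AKU20} approach the law of a \emph{general diffusion}, that is, of a regular continuous strong Markov process on an interval. Examples are solutions of SDEs with merely measurable coefficients, processes with sticky points, and Brownian motion slowed down on a Cantor set.

To describe the results, let $Y$ be a general diffusion in natural scale with speed measure $m$, and suppose for the moment that it lives on $\R$. At each multiple of $h$ the chain $X^h$ moves from $x$ to $x\pm a_h(x)$ according to a fair coin, and it is interpolated linearly in between. The step $a_h(x)$ is tuned so that $Y$ needs about $h$ units of time, on average, to make the same move:
\begin{equation}\label{eq:introA}
\frac12\int(a_h(x)-|u-x|)^+\,m(du)=h+O(h^{1+\lambda})\quad\text{uniformly in }x.
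\end{equation}
The choice without error term is called the EMCEL scheme. Assuming \eqref{eq:introA} and $m(dx)\ge c(1+x^2)^{-1}dx$, Ankirchner, Kruse and Urusov \cite{AKU21} prove that the $p$-th Wasserstein distance between $X^h_T$ and $Y_T$ is $O(h^{\Lambda/2})$, where
$$\Lambda=\min\{\tfrac12,\lambda\}.$$
For paths they obtain $O(h^{\Lambda/2-\eps})$.

We keep their assumptions and, up to an arbitrarily small loss, replace $\Lambda/2$ by $\Lambda\min\{1,\frac12+\frac1p\}$ at fixed times and by $\min\{\frac13,\frac\Lambda p\}$ for paths with $p<2$. For $\lambda\ge\frac12$ the comparison is as follows, where a trailing minus sign stands for every smaller rate.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llcc}
&&\cite{AKU21}&this article\\\hline
fixed time&$1\le p\le2$&$\frac14$&$\frac12-$\\
fixed time&$2<p<\infty$&$\frac14$&$(\frac14+\frac1{2p})-$\\
paths&$1\le p\le\frac32$&$\frac14-$&$\frac13-$\\
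paths&$\frac32<p<2$&$\frac14-$&$\frac1{2p}-$
\end{tabular}
\end{center}
The dependence on $p$ is unavoidable. For every $\lambda\le\frac12$ we give a scheme for absorbed Brownian motion showing that the fixed time exponent is optimal for all $p$. The same example shows that our path exponent is optimal for $p\ge3\lambda$, and that the path exponent of \cite{AKU21} is optimal for $p\ge2$.

The proofs in \cite{AKU21} embed the chain into $Y$ with stopping times $\tau_k$. The lag $\tau_k-kh$ is of order $h^{1/2}$ and causes a spatial error of order $h^{1/4}$. This coupling does no better even for Brownian motion; see \cite[Proposition~5.3]{AKU21} and the classical result of Kiefer \cite{Kiefer}. We start from the same embedding but build different couplings from it. At a fixed time we compensate the lag accumulated so far by letting the diffusion run slightly longer or shorter afterwards. Changing a remaining time $t$ by $s$ costs only about $s/\sqrt t$ in the second Wasserstein distance, instead of $\sqrt s$. After a localization, this holds for all admissible speed measures up to a factor $h^{-\eps}$ and a small additive error. For paths we construct a piecewise linear time change of $Y$ that follows the times $\tau_k$, and we compare the time-changed process with $Y$ in Hellinger distance on a sequence of grids. Errors are measured in a weak norm in which a lag $s$ has size $s$, and are converted to the supremum norm only at the end.

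\bigskip
The closest work besides \cite{AKU21} is by Anagnostakis, Lejay and Villemonais \cite{ALV}, who extend the grid-valued random walks of \'Etor\'e and Lejay \cite{EL} to general diffusions. They obtain every path rate below $\min\{\frac14,\frac1p\}$ in terms of the largest product of length and speed measure of a grid cell, which plays the role of $h$. We know of no earlier rate above $1/4$ in this generality. Faster rates are known when there is more structure. For Brownian motion, the random walk has rate $1/2$ at fixed times (see \cite{Rio}) and, up to a logarithm, for paths \cite{KMT}. For uniformly elliptic SDEs with regular coefficients, the Gaussian Euler scheme has path rate $\frac23-$ \cite{AJKH}. For H\"older coefficients, the weak rate obtained in \cite{KM} tends to zero with the H\"older exponent. Schemes designed for a sticky boundary point are analyzed in \cite{MLZ} and \cite{JH}, the latter with weak order one.

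Several of our tools are classical. The fixed time argument is a Lindeberg replacement in which the remaining time provides the smoothing, as in Bolthausen's work on the martingale central limit theorem \cite{Bolthausen}. Bounding the Wasserstein speed of a heat flow by its Fisher information is an idea from optimal transport; see \cite{OV} and \cite{AGS}. A coarse time grid also serves to construct a pathwise coupling in \cite{AJKH}.

\bigskip
Section~\ref{sec:main} contains the setting and the main results. In Section~\ref{sec:embed} we embed the chains and reduce the problem to a bounded interval of finite speed measure. Section~\ref{sec:reg} shows that the transition laws depend regularly on time. The upper bounds are proved in Sections \ref{sec:marg} and~\ref{sec:path}, and the lower bounds in Section~\ref{sec:opt}.

\section{Setting and main results}\label{sec:main}

Let $(\Omega,\cF,(\cF_t),(P_y)_{y\in I},Y)$ be a regular continuous strong Markov process in the sense of \cite[Section~VII.3]{RY}, on an interval $I$ with interior $I^\circ=(l,r)$. We assume that $Y$ is in natural scale and that accessible boundary points are absorbing. The speed measure $m$ is normalized so that Brownian motion has $m(dx)=2\,dx$. We write $H_{a,b}$ for the exit time of $Y$ from $(a,b)$.

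For all small $h>0$ let $a_h\colon I\to[0,\infty)$ be measurable with $x\pm a_h(x)\in I$. Given $y\in I^\circ$ and independent symmetric signs $\xi_k$, put
$$
X^{h,y}_0=y,\qquad X^{h,y}_{(k+1)h}=X^{h,y}_{kh}+a_h(X^{h,y}_{kh})\,\xi_{k+1},
$$
and interpolate linearly. For $x\in I^\circ$ let
$$
e_h(x)=E_x[H_{x-a_h(x),x+a_h(x)}]=\frac12\int_{I^\circ}(a_h(x)-|u-x|)^+\,m(du).
$$
We use the two assumptions of \cite{AKU21}.

\medskip\noindent
\textbf{Condition (C).} For some $k_1\in(0,\infty)$ and $k_2\in\{0,1\}$ we have $m(dx)\ge\frac2{k_1(1+k_2x^2)}\,dx$ on $I^\circ$.

\medskip\noindent
\textbf{Condition (A$\lambda$).} There is $K<\infty$ such that, for every $h$, each $x\in I^\circ$ satisfies at least one of the following:
\begin{enumerate}
\item[(i)] $|e_h(x)-h|\le Kh^{1+\lambda}$;
\item[(ii)] $e_h(x)\le h$, and one of the points $x\pm a_h(x)$ is an endpoint of $I$.
\end{enumerate}
In \cite{AKU21} this condition is phrased as (i) on a certain set $I_h$. The two forms are equivalent: points outside $I_h$ satisfy (ii), and a point of $I_h$ satisfying (ii) has $e_h(x)=h$. The EMCEL scheme exists for every $m$ and satisfies (A$\lambda$) for all $\lambda>0$ \cite[Example~1.3]{AKU21}.

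We write $\cW_p(U,V)$ for the $p$-th Wasserstein distance between the laws of $U$ and $V$, that is, the infimum of the $L^p$ norm of their distance over all couplings. Processes are regarded as elements of $C[0,T]$ with the supremum norm $\|\cdot\|_C$, and $Y$ is taken under $P_y$. Recall that $\Lambda=\min\{\frac12,\lambda\}$. We begin with time marginals.

\begin{theo}\label{thm:marg}
Assume (C) and (A$\lambda$) for some $\lambda>0$. Let $p\in[1,\infty)$ and $T,\eps>0$. Then there are $C,h_0>0$ such that for all $y\in I^\circ$ and $h\in(0,h_0)$
$$
\cW_p(X^{h,y}_T,Y_T)\le C(1+k_2|y|)\,h^{\Lambda\min\{1,\frac12+\frac1p\}-\eps}.
$$
The same bound holds with $X^{h,y}_{h\lfloor T/h\rfloor}$ in place of $X^{h,y}_T$.
\end{theo}

For every $p$ and $\lambda$, and small $\eps$, this exponent exceeds the exponent $\Lambda/2$ of \cite[Theorem~1.4]{AKU21}. The next result improves \cite[Theorem~1.6]{AKU21} for every $p<2$ and every $\lambda$.

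\begin{theo}\label{thm:path}
Assume (C) and (A$\lambda$) for some $\lambda>0$. Let $p\in[1,2]$ and $T,\eps>0$. Then there are $C,h_0>0$ such that for all $y\in I^\circ$ and $h\in(0,h_0)$
$$
\cW_p(X^{h,y},Y)\le C(1+k_2|y|)\,h^{\min\{\frac13,\frac\Lambda p\}-\eps}.
$$
\end{theo}

The weak error bound \cite[Theorem~1.7]{AKU21} improves accordingly.

\begin{corollary}\label{cor:weak}
Assume (C) and (A$\lambda$), and let $T,\eps>0$. Suppose that $F\colon C([0,T],I)\to\R$ satisfies $|F(x)-F(x')|\le L(1+\|x\|_C+\|x'\|_C)^d\|x-x'\|_C$ for some $L,d\ge0$. Then there are $C,h_0>0$ such that for all $y\in I^\circ$ and $h\in(0,h_0)$
$$
|E[F(X^{h,y})]-E_y[F(Y)]|\le CL(1+|y|)^d(1+k_2|y|)\,h^{\min\{\frac13,\lambda\}-\eps}.
$$
If $F(x)$ depends only on $x(T)$, the exponent can be raised to $\min\{\frac12,\lambda\}-\eps$.
\end{corollary}

These bounds carry over to reflecting boundaries by the reduction in \cite[Remark~1.11]{AKU21}. Our last result gives lower bounds.

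\begin{theo}\label{thm:lower}
Let $\lambda\in(0,\frac12]$, let $Y$ be Brownian motion on $[0,\infty)$ absorbed at $0$, and let $y=T=1$. There are a scheme satisfying (A$\lambda$) and $c>0$ such that, for all $p\in[1,\infty)$ and all small $h$,
$$
\cW_p(X^{h,1}_1,Y_1)\ge c\,h^{\lambda\min\{1,\frac12+\frac1p\}},
\qquad
\cW_p(X^{h,1},Y)\ge c\Big(\frac{h^\lambda}{\log(1/h)}\Big)^{1/\min\{p,2\}}.
$$
\end{theo}

\begin{remark}
For Brownian motion on $\R$ the EMCEL chain takes values in $y+\sqrt h\,\mathbb Z$ at grid times, so its fixed time rate is at most $\frac12$. Hence the exponent in Theorem~\ref{thm:marg} is optimal whenever $p\le2$ or $\lambda\le\frac12$. On the path space the optimal exponent is $\lambda/\min\{p,2\}$ whenever $\lambda\le\frac12$ and $p\ge3\lambda$. We do not determine the optimal exponents in the remaining cases. In particular, we do not claim that $\frac13$ is optimal, and the scheme in Theorem~\ref{thm:lower} is not the exact EMCEL scheme.
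\end{remark}

We use three facts from \cite{AKU21}, valid under (C) and (A$\lambda$) for small $h$ and all $q\in[1,\infty)$, $T>0$. The constants do not depend on $y$ or $h$.
\begin{enumerate}
\item[(F1)] $Y$ is a martingale with $d\langle Y\rangle_t\le k_1(1+k_2Y_t^2)\,dt$, and its local times satisfy $\frac12\int_{I^\circ}L^u_t\,m(du)\le t$ (see the time change representation in the proof of Theorem~3.1 there).
\item[(F2)] The $L^q$ norms of $\|Y-y\|_C$ and $\|X^{h,y}-y\|_C$ are at most $C(1+k_2|y|)$ (Theorems 3.1 and~3.2).
\item[(F3)] $\cW_q(X^{h,y}_t,Y_T)\le C(1+k_2|y|)h^{\Lambda/2}$ for $t\in\{T,h\lfloor T/h\rfloor\}$ (Theorem~1.4).
\end{enumerate}

\section{Embedding and localization}\label{sec:embed}

In Sections \ref{sec:embed}--\ref{sec:path} we assume (C) and (A$\lambda$) and fix $T$. We first apply the map $x\mapsto(x-y)/(1+k_2|y|)$ to both processes. This preserves (A$\lambda$) with the same $K$ and divides all distances by $1+k_2|y|$. The new diffusion starts at $0$ and satisfies
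$$
m(dx)\ge\frac{dx}{k_1(1+x^2)},\qquad d\langle Y\rangle_t\le2k_1(1+Y_t^2)\,dt.
$$
From a starting point $x$, (F2) now holds with the bound $C(1+|x|)$. None of these constants depends on the original $y$. It therefore suffices to prove the upper bounds in this normalized setting, which we adopt from now on. We write $P=P_0$ and $\|\cdot\|_q$ for the norm of $L^q(P)$.

Fix $\kappa\in(0,\Lambda/2)$ and put
$$R=h^{-\kappa}.$$
We write $A\lesssim B$ if $A\le CR^cB$ for all small $h$. Here $c$ is a \emph{numerical} constant, whereas $C$ and the threshold for $h$ may depend on $\kappa,T,k_1,K,\lambda$, the constants in (F2) and the orders of the moments involved. For example, $R\lesssim1$ and $\log(1/h)\lesssim1$. Choosing $\kappa$ small at the end makes $R^c\le h^{-\eps}$. An event is called \emph{negligible} if its probability is $O(h^n)$ for every $n$.

\subsection*{The embedding}

We use the embedding of \cite{AKU20}, with a simpler rule at the boundary. Let $\tau_0=0$. If $Y_{\tau_k}\in I^\circ$, let $\tau_{k+1}$ be the first time after $\tau_k$ at which $|Y-Y_{\tau_k}|=a_h(Y_{\tau_k})$. Otherwise let $\tau_{k+1}=\tau_k+h$. For small $h$ we have $a_h>0$ on $I^\circ$, so the sequence is strictly increasing. As $Y$ is in natural scale, $(Y_{\tau_k})_k$ has the law of the chain. We thus realize the approximation as the piecewise linear process $X$ with $X_{kh}=Y_{\tau_k}$. Put
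$$b(t)=\sqrt{ht}+h^\lambda t.$$
The following is a local version of \cite[Proposition~4.1]{AKU21}.

\begin{lemma}\label{lem:lag}
For every $q\ge1$ there is $C_q$ such that for all $j\le k$
$$\|\tau_k-\tau_j-(k-j)h\|_q\le C_q\,b((k-j)h).$$
\end{lemma}

\begin{proof}
We may assume $q\ge2$. For $x\in I^\circ$ and $a=a_h(x)$, the function $z\mapsto E_z[H_{x-a,x+a}]$ is concave and nonnegative on $[x-a,x+a]$. It is therefore at most $2e_h(x)\le2(1+K)h$. By Kac's moment formula, $\rho_i=\tau_{i+1}-\tau_i$ satisfies $E[\rho_i^n|\cF_{\tau_i}]\le n!\,(2(1+K)h)^n$. Burkholder's inequality gives
$$\Big\|\sum_{i=j}^{k-1}\big(\rho_i-E[\rho_i|\cF_{\tau_i}]\big)\Big\|_q\le C_qh\sqrt{k-j}.$$
Moreover, $|E[\rho_i|\cF_{\tau_i}]-h|\le Kh^{1+\lambda}$ unless $Y_{\tau_i}$ satisfies (ii), in which case this difference is at most $h$. From such a point the chain is absorbed in the next step with probability at least $\frac12$. The number of these indices is thus dominated by a geometric random variable, and they contribute at most $C_qh$.
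\end{proof}

\subsection*{The localization}

Condition (C) gives no upper bound on $m$. However, the diffusion hardly moves once it reaches a place where $m$ is very large, so we may stop it there.

\begin{lemma}\label{lem:loc}
For small $h$ there are $\alpha\le0\le\beta$ in $I\cap[-R,R]$ with $m((\alpha,\beta))\le h^{-9}$ and the following property. If $\ol Y_t=Y_{t\wedge H_{\alpha,\beta}}$ and $\ol X$ is the piecewise linear process with $\ol X_{kh}=\ol Y_{\tau_k}$, then
$$\big\|\|Y-\ol Y\|_C\big\|_2+\big\|\|X-\ol X\|_C\big\|_2\lesssim h.$$
\end{lemma}

\begin{proof}
Put $\iota=h^4$ and call $x\in I^\circ$ \emph{heavy} if $m([x-\iota,x+\iota]\cap I^\circ)\ge1/\iota$. Let
$$\beta=r\wedge R\wedge\inf\{x\ge0:x\text{ is heavy}\},$$
and define $\alpha$ symmetrically. The interval $(\alpha,\beta)$ is covered by at most $R/\iota+1$ intervals $[x-\iota,x+\iota]$ whose centers are not heavy. Hence $m((\alpha,\beta))\le(R/\iota+1)/\iota\le h^{-9}$. If $\alpha$ or $\beta$ is an endpoint of $I$, it is therefore accessible by Feller's test. So $\alpha,\beta\in I$.

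We claim that $U=\sup_{t\le T+1}|Y_t-\ol Y_t|$ satisfies $\|U\|_2\lesssim h$. We distinguish the possible exit points $x\in\{\alpha,\beta\}$. If $x$ is an endpoint of $I$, then $Y$ stays there. By (F2), reaching $\pm R$ before time $T+1$ is negligible, and this event contributes $O(h)$ by the Cauchy--Schwarz inequality. In the remaining case, $m([x-2\iota,x+2\iota]\cap I^\circ)\ge1/\iota$. For $|u-x|\le2\iota$, Tanaka's formula gives
$$E_x[L^u_t]=E_x|Y_t-u|-|x-u|\ge E_x|Y_t-x|-4\iota.$$
Integrating against $m$ and using (F1), we get $E_x|Y_t-x|\le(4+2t)\iota$. Doob's inequality, the Cauchy--Schwarz inequality and (F2) yield
$$
E_x\Big[\sup_{t\le T+1}|Y_t-x|^2\Big]\le4\big(E_x|Y_{T+1}-x|\big)^{1/2}\big(E_x|Y_{T+1}-x|^3\big)^{1/2}\lesssim h^2.
$$
The strong Markov property at $H_{\alpha,\beta}$ now proves the claim.

Finally, $\|X-\ol X\|_C\le U$ on $\{\tau_{\lceil T/h\rceil}\le T+1\}$. The complement is negligible by Lemma~\ref{lem:lag} and contributes $O(h)$ by (F2).
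\end{proof}

It remains to compare $\ol X$ with $\ol Y$. We may assume $\alpha<0<\beta$, since otherwise both vanish. Both processes are bounded by $R$, and $d\langle\ol Y\rangle_t\le4k_1R^2dt$. By the Burkholder--Davis--Gundy inequality, finite stopping times $S,S'$ satisfy
\begin{equation}\label{eq:bdg}
\|\ol Y_S-\ol Y_{S'}\|_q\lesssim\|S-S'\|_{q/2}^{1/2},\qquad q\ge2.
\end{equation}

\section{Time regularity of the transition laws}\label{sec:reg}

For $x\in[\alpha,\beta]$ let $\mu^x_t$ be the law of $\ol Y_t$ under $P_x$. The Hellinger distance is defined by $\cH(\mu,\nu)^2=\int(\sqrt{d\mu}-\sqrt{d\nu})^2$.

\begin{theo}\label{thm:reg}
Uniformly in $x\in[\alpha,\beta]$ and $h^2\le t\le t'$,
\begin{align}
\cH(\mu^x_t,\mu^x_{t'})&\lesssim\frac{t'-t}t,\label{eq:hell}\\
\cW_2(\mu^x_t,\mu^x_{t'})&\lesssim\frac{t'-t}{\sqrt t}+h.\label{eq:w2}
\end{align}
\end{theo}

There is nothing to prove for $x\in\{\alpha,\beta\}$, so fix $x\in(\alpha,\beta)$. In this section $m$ denotes the restriction of the speed measure to $(\alpha,\beta)$, and $M\le h^{-9}$ is its mass.

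We recall the eigenfunction expansion of the diffusion killed at $\alpha$ and $\beta$; see \cite[Section~4.11]{IM}. Since $m$ is finite and has full support, $L^2(m)$ has an orthonormal basis $(\varphi_n)$ in the Sobolev space $H^1_0(\alpha,\beta)$, with eigenvalues $\gamma_n>0$, such that $\int\varphi_n'g'\,dz=\gamma_n\int\varphi_ng\,dm$ for all $g\in H^1_0(\alpha,\beta)$. The Green function and the $m$-density of $\mu^x_t$ on $(\alpha,\beta)$ are
\begin{align*}
G(u,z)&=\frac{(u\wedge z-\alpha)(\beta-u\vee z)}{\beta-\alpha}=\sum_n\frac{\varphi_n(u)\varphi_n(z)}{\gamma_n},\\
\varrho_t(z)&=\sum_ne^{-\gamma_nt}\varphi_n(x)\varphi_n(z).
\end{align*}
We have $\sum_n\varphi_n(z)^2/\gamma_n=G(z,z)\le R$. Hence the series for $\varrho_t$ and all its time derivatives converge in $H^1_0(\alpha,\beta)$, and
\begin{equation}\label{eq:crude}
0\le\varrho_t\le R/t,\qquad\|\partial_t^k\varrho_t\|_{L^2(m)}^2\le C_kR\,t^{-2k-1}.
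\end{equation}
Furthermore,
\begin{equation}\label{eq:heat}
\int\partial_z\varrho_t\;g'\,dz=-\int\partial_t\varrho_t\;g\,dm,\qquad g\in H^1_0(\alpha,\beta).
\end{equation}

Let $\ol m$ be $m$ plus unit masses at $\alpha$ and $\beta$, and let $\ol\varrho_t$ be the $\ol m$-density of $\mu^x_t$. It equals $\varrho_t$ on $(\alpha,\beta)$. By the martingale property,
$$\ol\varrho_t(\beta)=\frac{x-\alpha}{\beta-\alpha}-\int\frac{z-\alpha}{\beta-\alpha}\,\varrho_t(z)\,m(dz),$$
and symmetrically at $\alpha$. The next lemma uses interpolation to make the large mass $M$ harmless.

\begin{lemma}\label{lem:L1}
For $j\in\{1,2,3\}$ and $t\ge h^2/2$ we have $\|\partial_t^j\ol\varrho_t\|_{L^1(\ol m)}\lesssim t^{-j}$.
\end{lemma}

\begin{proof}
Fix an integer $k\ge18/\kappa$. For $s\ge t$, \eqref{eq:crude} gives
$$
\|\partial_s^k\ol\varrho_s\|_{L^1(\ol m)}\le2\|\partial_s^k\varrho_s\|_{L^1(m)}\le C_kt^{-k}\sqrt{MR/t}\le C_k't^{-k}h^{-6}.
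$$
For measurable $f$ with $|f|\le1$, the function $\psi(s)=\int f\ol\varrho_s\,d\ol m$ is bounded by $1$. The Landau--Kolmogorov inequality on the half-line $[t,\infty)$ states that
$$\|\psi^{(j)}\|_\infty\le C_k\|\psi\|_\infty^{1-j/k}\|\psi^{(k)}\|_\infty^{j/k}.$$
Thus $|\psi^{(j)}(t)|\le Ct^{-j}h^{-18/k}\le CRt^{-j}$. Take the supremum over $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
We start with \eqref{eq:hell} and use a local form of Glaeser's inequality. Let $\psi\ge0$ be smooth on $[t/2,3t/2]$ and let $B$ be the maximum of $|\psi''|$ there. Taylor's formula gives $u|\psi'(t)|\le\psi(t)+Bu^2/2$ for $0<u\le t/2$. Optimizing over $u$, and estimating $B$ by the fundamental theorem of calculus, we obtain
$$
\psi'(t)^2\le8\psi(t)\Big(\frac{\psi(t)}{t^2}+B\Big),
\qquad
B\le\int_{t/2}^{3t/2}\Big(\frac{|\psi''(s)|}t+|\psi'''(s)|\Big)ds.
$$
Apply this to $\psi(s)=\ol\varrho_s(z)$ and integrate over $z$. By Lemma~\ref{lem:L1}, with $0/0=0$,
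$$\int\frac{(\partial_t\ol\varrho_t)^2}{\ol\varrho_t}\,d\ol m\lesssim t^{-2},\qquad t\ge h^2.$$
So the curve $t\mapsto\sqrt{\ol\varrho_t+\eta}$ in $L^2(\ol m)$ has speed $\lesssim1/t$, uniformly in $\eta>0$. Integrating in time and letting $\eta\downarrow0$ gives \eqref{eq:hell}.

We turn to \eqref{eq:w2}. On $[\alpha,\beta]$, a smooth function $f$ equals an affine function minus $\int G(\cdot,z)f''(z)\,dz$. Also $E_x[G(\ol Y_t,z)]=\int_t^\infty\varrho_s(z)\,ds$. Since $\ol Y$ is a martingale, it follows that
\begin{equation}\label{eq:flux}
\frac d{dt}\int f\,d\mu^x_t=\int_\alpha^\beta\varrho_tf''\,dz=-\int_\alpha^\beta\partial_z\varrho_t\;f'\,dz.
\end{equation}
Now put $\eta=h^{11}$ and $\nu_t=(\mu^x_t+\eta m)/(1+\eta M)$. Then
$$\cW_2(\mu^x_t,\nu_t)\le2R\sqrt{\eta M}\le2Rh.$$
By (C), Lebesgue measure on $(\alpha,\beta)$ has an $m$-density $w\le2k_1R^2$. Define $v_t=-w\,\partial_z\varrho_t/(\varrho_t+\eta)$ on $(\alpha,\beta)$ and $v_t=0$ elsewhere. Then \eqref{eq:flux} becomes the continuity equation $\frac d{dt}\int f\,d\nu_t=\int f'v_t\,d\nu_t$. For a weakly continuous solution of this equation, \cite[Theorem~8.3.1]{AGS} gives
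$$\cW_2(\nu_t,\nu_{t'})\le\int_t^{t'}\|v_s\|_{L^2(\nu_s)}\,ds.$$
We apply \eqref{eq:heat} with $g=\log(1+\varrho_t/\eta)\in H^1_0(\alpha,\beta)$. By \eqref{eq:crude} and Lemma~\ref{lem:L1}, for $t\ge h^2$,
\begin{align*}
\int v_t^2\,d\nu_t&\le2k_1R^2\int\frac{(\partial_z\varrho_t)^2}{\varrho_t+\eta}\,dz
=-2k_1R^2\int\partial_t\varrho_t\;g\,dm\\
&\le2k_1R^2\log(1+Rh^{-13})\,\|\partial_t\varrho_t\|_{L^1(m)}\lesssim\frac1t.
\end{align*}
The triangle inequality completes the proof.
\end{proof}

\section{The rate for time marginals}\label{sec:marg}

We pass from the diffusion to the chain in logarithmically many stages. In each stage the chain takes over half of the remaining time.

\begin{propo}\label{prop:marg}
With $N=\lfloor T/h\rfloor$ we have $\cW_2(\ol Y_{\tau_N},\ol Y_T)\lesssim h^\Lambda$.
\end{propo}

\begin{proof}
Let $n_0=N$ and $n_{j+1}=\lceil n_j/2\rceil$, and let $J$ be the first index with $n_J\le R$. Then $J\lesssim1$. Consider the stopping times
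$$S_j=\tau_{N-n_j}+n_jh,\qquad0\le j\le J.$$
We have $|S_0-T|\le h$, and $\|S_J-\tau_N\|_1\lesssim h$ by Lemma~\ref{lem:lag}. Hence \eqref{eq:bdg} gives
\begin{equation}\label{eq:ends}
\|\ol Y_{S_0}-\ol Y_T\|_2+\|\ol Y_{S_J}-\ol Y_{\tau_N}\|_2\lesssim\sqrt h.
\end{equation}

Fix $j<J$ and write $\tau=\tau_{N-n_{j+1}}$, $t=n_{j+1}h$ and
$$D=\tau_{N-n_{j+1}}-\tau_{N-n_j}-(n_j-n_{j+1})h.$$
Then $D$ is $\cF_\tau$-measurable, and
$$S_{j+1}=\tau+t,\qquad S_j=\tau+t-D.$$
Since $n_j-n_{j+1}\le n_{j+1}$, Lemma~\ref{lem:lag} gives $\|D\|_q\le C_qb(t)$ for all $q$. Since $n_{j+1}>R/2$, we have $b(t)/t\le\sqrt{2/R}+h^\lambda$. So $\{|D|>t/2\}$ is negligible.

On $\{|D|\le t/2\}$, the strong Markov property shows that the conditional laws of $\ol Y_{S_j}$ and $\ol Y_{S_{j+1}}$ given $\cF_\tau$ are $\mu^x_{t-D}$ and $\mu^x_t$, where $x=\ol Y_\tau$. On this event we couple these two laws optimally, by applying their quantile functions to an independent uniform variable. On the complement we keep the original variables. By \eqref{eq:w2},
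$$
\cW_2(\ol Y_{S_j},\ol Y_{S_{j+1}})^2\lesssim\frac{E[D^2]}t+h^2+4R^2P(|D|>t/2)\lesssim h+h^{2\lambda}.
$$
Take square roots, sum over $j<J$ and add \eqref{eq:ends}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:marg}]
We have $\ol X_{Nh}=\ol Y_{\tau_N}$, and $\|\ol X_T-\ol X_{Nh}\|_2\lesssim\sqrt h$ by \eqref{eq:bdg} and Lemma~\ref{lem:lag}. Lemma~\ref{lem:loc} and Proposition~\ref{prop:marg} thus give $\cW_2(X_t,Y_T)\lesssim h^\Lambda$ for $t\in\{T,Nh\}$. Choosing $\kappa$ small proves the theorem for $p\le2$.

Let $2<p<q$ and define $\vartheta$ by $\frac1p=\frac\vartheta2+\frac{1-\vartheta}q$. On the real line the quantile coupling is optimal for all orders at once, so H\"older's inequality yields $\cW_p\le\cW_2^\vartheta\cW_q^{1-\vartheta}$. With (F3) we obtain
$$\cW_p(X_t,Y_T)\lesssim h^{\Lambda(1+\vartheta)/2}.$$
As $q\to\infty$ we have $\vartheta\to2/p$. Choose $q$ large and $\kappa$ small.
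\end{proof}

\section{The rate on the path space}\label{sec:path}

\subsection*{A weak norm}

For $x\in C[0,T]$ define
$$
\|x\|_*=\sup_{0\le u<v\le T}\frac1{\sqrt{v-u}}\Big|\int_u^vx(z)\,dz\Big|,
\qquad
\Gamma(x)=\sup_{u,v\in[0,T]}\frac{|x(v)-x(u)|}{\sqrt{|v-u|+h^2}}.
$$
Then $\|\cdot\|_*$ is a norm, and $\|x\|_*\le\sqrt T\|x\|_C$. Comparing $x(u)$ with the average of $x$ over an interval of length $\delta\in[h^2,T]$ that contains $u$, we get $\|x\|_C\le\|x\|_*/\sqrt\delta+\Gamma(x)\sqrt{2\delta}$. If $\|x\|_*\le T$, we take $\delta=\|x\|_*\vee h^2$. This gives the following bound, which is trivial if $\|x\|_*>T$:
\begin{equation}\label{eq:interp}
\|x\|_C\lesssim(1+\Gamma(x))\big(\|x\|_*^{1/2}+h\big)\qquad\text{whenever }\|x\|_C\le2R.
\end{equation}

Suppose that a continuous process $U$ satisfies $\|U_v-U_u\|_q\lesssim s\sqrt{|v-u|}$ for all $q$ and all $u,v\in[0,T]$. Kolmogorov's criterion \cite[Theorem~I.2.1]{RY} bounds the moments of its H\"older seminorm of order $\frac12-\kappa$. Since $|v-u|^{1/2-\kappa}\le R^2\sqrt{|v-u|+h^2}$, we obtain
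\begin{equation}\label{eq:kolm}
\|\Gamma(U)\|_q\lesssim s\qquad\text{for all }q.
\end{equation}
By \eqref{eq:bdg} and Lemma~\ref{lem:lag}, this applies with $s=1$ to $\ol Y$ and to $\ol X$.

By a \emph{time change} we mean a family of stopping times $\theta(u)$, $u\in[0,T]$, with $\theta(0)=0$ and $\frac12(v-u)\le\theta(v)-\theta(u)\le2(v-u)$ for $u\le v$. The next lemma shows that a lag of size $s$ costs only $s$ in the weak norm.

\begin{lemma}\label{lem:weak}
Let $\theta$ be a time change, $\delta>0$ and $s\ge h$. Let $S_0,S_1,\dots$ be finite stopping times, and let $V$ be the piecewise linear process with $V_{k\delta}=\ol Y_{S_k}$. Suppose that
$$\Delta=\sup\{|S_k-\theta(u)|:k\in\N_0,\ u\in[0,T],\ |u-k\delta|<\delta\}$$
satisfies $\|\Delta\|_q\lesssim s$ for all $q$. Then $\big\|\|V-\ol Y\circ\theta\|_*\big\|_q\lesssim s$ for all $q$.
\end{lemma}

\begin{proof}
Let $w_k(u)=(1-|u/\delta-k|)^+$. Then $\sum_kw_k=1$ and $V_u=\sum_kw_k(u)\ol Y_{S_k}$. Put $U_v=\int_0^v(V_u-\ol Y_{\theta(u)})\,du$. For $v<v'$ the stochastic Fubini theorem gives
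$$
U_{v'}-U_v=\int_0^\infty\Psi_z\,d\ol Y_z,
\qquad
\Psi_z=\sum_k\int_v^{v'}w_k(u)\big(1_{\{z\le S_k\}}-1_{\{z\le\theta(u)\}}\big)\,du,
$$
where $\Psi$ is bounded and predictable. Only those $u$ with $|\theta(u)-z|\le\Delta$ contribute to $\Psi_z$, so $|\Psi_z|\le4\Delta$. Also $\int|\Psi_z|\,dz\le\Delta(v'-v)$. Hence $\int\Psi_z^2\,dz\le4\Delta^2(v'-v)$, and the Burkholder--Davis--Gundy inequality yields $\|U_{v'}-U_v\|_q\lesssim s\sqrt{v'-v}$. Treating intervals longer and shorter than $h^2$ separately, we find
$$\|V-\ol Y\circ\theta\|_*\le\sqrt2\,\Gamma(U)+2Rh.$$
Now apply \eqref{eq:kolm}.
\end{proof}

We record two consequences. Lemma~\ref{lem:lag} gives, for all $q'\ge q$,
$$\Big\|\max_{k\le\lceil T/h\rceil}|\tau_k-kh|\Big\|_q\le C_{q'}h^{\Lambda-1/q'}.$$
Choose $q'\ge1/\kappa$. With $\theta(u)=u$, $\delta=h$ and $S_k=\tau_k$ we then get
\begin{equation}\label{eq:strong}
E\|\ol X-\ol Y\|_*\lesssim h^\Lambda.
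\end{equation}
Next, let $\Pi_ix$ be the linear interpolation of $x$ on the grid of mesh $\delta_i=4^{-i}T$. With $\delta=\delta_i$ and $S_k=\theta(k\delta_i\wedge T)$ we get, for every time change $\theta$,
\begin{equation}\label{eq:grid}
\big\|\|\Pi_i(\ol Y\circ\theta)-\ol Y\circ\theta\|_*\big\|_2\lesssim4^{-i}\qquad\text{if }4^{-i}\ge h.
\end{equation}

\subsection*{A time change that follows the chain}

In this subsection fix $j\in\N_0$ with $4^{-j}\ge h$, and put
$$t=2^{-j}T,\qquad s=R\,b(t).$$
As $t\ge T\sqrt h$ and $\kappa<\Lambda/2$, we have $2h\le s\le t/3$ for small $h$. This and the following estimates are uniform in $j$.

\begin{lemma}\label{lem:track}
There is a time change $\theta$ such that $E\|\ol X-\ol Y\circ\theta\|_*\lesssim s$ and such that, on each interval $[it,(i+1)t]\subset[0,T]$, $\theta$ is affine with an $\cF_{\theta(it)}$-measurable slope in $[1-s/t,1+s/t]$.
\end{lemma}

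\begin{proof}
Let $n=\lceil4T/h\rceil$. Define the clock of the chain and its lag by
$$A(v)=h\max\{k\le n:\tau_k\le v\},\qquad D(v)=v-A(v).$$
Both processes are adapted and right-continuous. Let $[\,\cdot\,]_s$ denote truncation to $[-s,s]$, and put
$$\theta_0=0,\qquad\theta_{i+1}=\theta_i+t+[\,it-A(\theta_i)\,]_s.$$
Let $\theta$ be the linear interpolation of the values $\theta(it)=\theta_i$. By induction, $\theta$ is a time change with slopes as required, and $\theta\le4T/3$.

Let $\Omega_0$ be the event that $\tau_n>3T$ and
$$|\tau_{k'}-\tau_k-(k'-k)h|\le s/2\qquad\text{for all }k\le k'\le n\text{ with }(k'-k)h\le4t.$$
Since $b(4t)\le4s/R$, Lemma~\ref{lem:lag}, Markov's inequality and a union bound show that the complement of $\Omega_0$ is negligible. We claim that on $\Omega_0$
\begin{equation}\label{eq:osc}
|D(v')-D(v)|\le s\qquad\text{if }0\le v\le v'\le3T\text{ and }v'-v\le2t.
\end{equation}
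Indeed, let $A(v)=kh$ and $A(v')=k'h$. Then $k\le k'<n$ and
$$\tau_{k'}-\tau_{k+1}\le v'-v\le\tau_{k'+1}-\tau_k.$$
On $\Omega_0$, any $\lceil3t/h\rceil$ consecutive steps among the first $n$ take longer than $2t$. So $(k'+1-k)h\le3t+2h\le4t$. The last display then gives $|v'-v-(k'-k)h|\le s/2+h\le s$, which is \eqref{eq:osc}.

Next we show that, on $\Omega_0$,
$$\theta_i=it+D(\theta_{i-1}),\qquad0\le i\le2^j,$$
where $\theta_{-1}=0$. This is true for $i=0$. If it holds for $i$, then $it-A(\theta_i)=D(\theta_i)-D(\theta_{i-1})$, which lies in $[-s,s]$ by \eqref{eq:osc}. The truncation is thus inactive, and $\theta_{i+1}=(i+1)t+D(\theta_i)$.

Consequently, on $\Omega_0$ and for $u\in[it,(i+1)t]$, the number $\theta(u)-u$ lies between $D(\theta_{i-1})$ and $D(\theta_i)$. By \eqref{eq:osc},
$$|u-A(\theta(u))|=|D(\theta(u))-(\theta(u)-u)|\le2s.$$
If $|u-kh|<h$, then $A(\tau_k)=kh$, and so $|A(\tau_k)-A(\theta(u))|\le3s$. On the other hand, $A$ is nondecreasing, and \eqref{eq:osc} gives $A(v+5s)-A(v)\ge4s$ for $v\le4T/3$. Taking $v=\tau_k\wedge\theta(u)$, we conclude that $|\tau_k-\theta(u)|\le5s$ on $\Omega_0$.

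Off $\Omega_0$ we use $|\tau_k-\theta(u)|\le\tau_n+2T$, whose moments are bounded by Lemma~\ref{lem:lag}. Hence Lemma~\ref{lem:weak} applies with $\delta=h$ and $S_k=\tau_k$.
\end{proof}

\begin{propo}\label{prop:bl}
Let $\sigma=4^{-j}\ge h$. Uniformly over all $F\colon C[0,T]\to[-\sigma,\sigma]$ with $|F(x)-F(x')|\le\|x-x'\|_*$ we have
$$|E[F(\ol X)]-E[F(\ol Y)]|\lesssim h^{1/2}\sigma^{1/4}+h^\lambda\sigma^{1/2}.$$
\end{propo}

\begin{proof}
Let $Z=\ol Y\circ\theta$ with $\theta$ from Lemma~\ref{lem:track}. Then $|E[F(\ol X)]-E[F(Z)]|\lesssim s$, and $s\lesssim h^{1/2}\sigma^{1/4}+h^\lambda\sigma^{1/2}$. It remains to show that $|E[F(Z)]-E[F(\ol Y)]|\lesssim s$.

Let $J$ be the largest integer with $4^{-J}\ge h$. For $j\le i\le J$ let $Q_i$ and $Q_i'$ be the laws of the values of $Z$ and of $\ol Y$ on the grid of mesh $\delta_i$. Since $\delta_i$ divides $t$, the function $\theta$ is affine on every grid interval. By the strong Markov property, the conditional law of $Z_{(k+1)\delta_i}$ given $\cF_{\theta(k\delta_i)}$ is $\mu^x_{\delta'}$, where $x=Z_{k\delta_i}$ and $|\delta'/\delta_i-1|\le s/t$. By \eqref{eq:hell}, its Hellinger distance from $\mu^x_{\delta_i}$ is at most a deterministic number $\eta\lesssim s/t$.

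As $\cH^2$ is convex, the same bound holds for the conditional law given only $Z_0,Z_{\delta_i},\dots,Z_{k\delta_i}$. The Hellinger affinity $1-\cH^2/2$ of the two transition kernels is thus at least $(1-\eta^2/2)^+$ at each of the $4^i$ steps. Integrating out the coordinates one by one, starting from the last, shows that the affinity of $Q_i$ and $Q_i'$ is at least $1-4^i\eta^2/2$. Therefore
\begin{equation}\label{eq:skeleton}
\cH(Q_i,Q_i')\lesssim2^is/t.
\end{equation}

Now write
$$F=\sum_{i=j}^Jf_i+(F-F\circ\Pi_J),$$
where $f_j=F\circ\Pi_j$ and $f_i=F\circ\Pi_i-F\circ\Pi_{i-1}$ for $i>j$. The functional $f_i$ depends only on the values on the grid of mesh $\delta_i$, and
$$\|f_i(Z)\|_2+\|f_i(\ol Y)\|_2\lesssim4^{-i}.$$
For $i=j$ this holds because $|F|\le\sigma$. For $i>j$ it follows from \eqref{eq:grid}, applied to $\theta$ and to the identity. By the Cauchy--Schwarz inequality and \eqref{eq:skeleton},
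$$
|E[f_i(Z)]-E[f_i(\ol Y)]|\le\cH(Q_i,Q_i')\big(\|f_i(Z)\|_2+\|f_i(\ol Y)\|_2\big)\lesssim2^{-i}s/t.
$$
The sum over $i\ge j$ is $\lesssim s$, because $t=2^{-j}T$. By \eqref{eq:grid}, the remainder $F-F\circ\Pi_J$ contributes $\lesssim4^{-J}\le4h\le2s$.
\end{proof}

\subsection*{Return to the supremum norm}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Put $\vartheta=p/2\in[\frac12,1]$. Then $\|x-x'\|_*^\vartheta$ is a continuous metric on $C[0,T]$. Let $F$ be $1$-Lipschitz for this metric. With $\sigma_j=4^{-j}$, consider the inf-convolutions
$$F_j(x)=\inf_{x'}\big\{F(x')+\sigma_j^{\vartheta-1}\|x-x'\|_*\big\}.$$
Since $z^\vartheta\le\sigma_j^\vartheta+\sigma_j^{\vartheta-1}z$ for $z\ge0$, we have $0\le F-F_j\le\sigma_j^\vartheta$. Moreover, $F_j$ is $\sigma_j^{\vartheta-1}$-Lipschitz for $\|\cdot\|_*$.

Let $n$ be the largest integer with $\sigma_n\ge h^{2/3}$, and decompose
$$F=F_0+\sum_{j=1}^n(F_j-F_{j-1})+(F-F_n).$$
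We apply \eqref{eq:strong} to $F_0$. The functional $\frac14\sigma_j^{1-\vartheta}(F_j-F_{j-1})$ is bounded by $\sigma_j$ and $1$-Lipschitz for $\|\cdot\|_*$, so Proposition~\ref{prop:bl} applies to it. This gives
\begin{align*}
|E[F(\ol X)]-E[F(\ol Y)]|
&\lesssim h^\Lambda+\sum_{j=1}^n\big(h^{1/2}\sigma_j^{\vartheta-3/4}+h^\lambda\sigma_j^{\vartheta-1/2}\big)+\sigma_n^\vartheta\\
&\lesssim h^\Lambda+h^{p/3}.
\end{align*}
In the last step we used $n\lesssim1$ and the bound $h^{1/2}\sigma^{\vartheta-3/4}\le h^{1/2}+h^{p/3}$ for $\sigma\in[h^{2/3},1]$.

The Kantorovich--Rubinstein theorem \cite[Theorem~1.14]{Villani} states that, for a lower semicontinuous metric on a Polish space, the optimal transport cost equals the supremum of such differences over all $1$-Lipschitz $F$. Hence there is a coupling $(X',Y')$ of $\ol X$ and $\ol Y$ with
$$E\|X'-Y'\|_*^{p/2}\lesssim h^\Lambda+h^{p/3}.$$
By \eqref{eq:kolm} and Markov's inequality, $\Gamma(X'-Y')\le\Gamma(X')+\Gamma(Y')\lesssim1$ outside a negligible event. Also $\|X'-Y'\|_C\le2R$. So \eqref{eq:interp} yields
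$$E\|X'-Y'\|_C^p\lesssim E\|X'-Y'\|_*^{p/2}+h^p\lesssim h^\Lambda+h^{p/3}.$$
Together with Lemma~\ref{lem:loc}, this gives $\cW_p(X,Y)\lesssim h^{\Lambda/p}+h^{1/3}$. Choose $\kappa$ small.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weak}]
We return to the original coordinates. For $p\in(1,2]$, H\"older's inequality under an optimal coupling and (F2) give
$$|E[F(X^{h,y})]-E_y[F(Y)]|\le C_pL(1+|y|)^d\,\cW_p(X^{h,y},Y).$$
Apply Theorem~\ref{thm:path} with $p$ close to $1$. If $F(x)=f(x(T))$, the assumption on $F$, applied to constant paths, gives the corresponding bound for $f$. We then argue in the same way with Theorem~\ref{thm:marg} and $p=2$.
\end{proof}

\section{On the optimality of the rates}\label{sec:opt}

The lower bounds come from a chain that runs slightly too fast and is therefore absorbed too early.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Here $m(dx)=2\,dx$, so (C) holds and $e_h=a_h^2$. For a constant $B\ge1$ to be chosen, let
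$$n=\big\lfloor(h+Bh^{1+\lambda})^{-1/2}\big\rfloor,\qquad a_h(x)=\min\{x,1/n\}.$$
Since $\lambda\le\frac12$, we have $h+Bh^{1+\lambda}\le n^{-2}\le h+O(h^{1+\lambda})$. Thus points $x>\sqrt h$ satisfy (i), points $x\le\sqrt h$ satisfy (ii), and (A$\lambda$) holds. The chain $X=X^{h,1}$ is the simple random walk on $\frac1n\mathbb Z$, started at $1$ and absorbed at $0$.

For $t\in[\frac12,1]$, $k=\lfloor t/h\rfloor$ and small $h$ we have
\begin{equation}\label{eq:fast}
k/n^2\ge t+Bh^\lambda/4.
\end{equation}
Let $g(t)=P_1(Y_t=0)=2\Phi(-1/\sqrt t)$, where $\Phi$ is the standard normal distribution function. The reflection principle and the Berry--Esseen theorem give $P(X_t=0)\ge g(k/n^2)-C\sqrt h$, with $C$ independent of $B$. The function $g$ is increasing, and $g'$ is bounded away from zero on $[\frac12,2]$. So for $B$ large enough and $h$ small,
\begin{equation}\label{eq:excess}
P(X_t=0)-P_1(Y_t=0)\ge h^\lambda,\qquad t\in[\tfrac12,1].
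\end{equation}

\emph{Time marginals.} The sine function vanishes at $0$ and is an eigenfunction for both processes. With $k=\lfloor1/h\rfloor$ we get
$$
E_1[\sin Y_1]=e^{-1/2}\sin1,\qquad E[\sin X_{kh}]=\cos(1/n)^k\sin1\le e^{-k/(2n^2)}\sin1.
$$
Moreover, $|X_1-X_{kh}|\le2\sqrt h$. After enlarging $B$, \eqref{eq:fast} therefore gives $\cW_1(X_1,Y_1)\ge h^\lambda$. This settles the case $p\le2$.

On $(0,\infty)$ the density of $Y_1$ is $\Phi'(z-1)-\Phi'(z+1)\le z$. Hence $P_1(0<Y_1\le h^{\lambda/2})\le h^\lambda/2$. By \eqref{eq:excess}, under any coupling the event $\{X_1=0,\ Y_1>h^{\lambda/2}\}$ has probability at least $h^\lambda/2$. It follows that $\cW_p(X_1,Y_1)\ge\frac12h^{\lambda/2+\lambda/p}$.

\emph{Paths.} Take any coupling of $X$ and $Y$, and put $D=\|X-Y\|_C$. After extending the probability space, $Y$ is a Brownian motion $W$ stopped at $0$. The set $\{t\in[\frac12,1]:X_t=0<Y_t\}$ is an interval, on which the oscillation of $W$ is at most $D$. By \eqref{eq:excess}, its length $\ell$ satisfies $E[\ell]\ge h^\lambda/2$.

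Let $N=\lceil9\log(1/h)\rceil$. Split a deterministic interval of length $\delta$ into $N$ equal parts. By independence of the increments, the oscillation of $W$ on this interval is at most $\sqrt{\delta/N}$ with probability at most $(2\Phi(1)-1)^N\le h^3$. There are at most $8/h$ dyadic subintervals of $[0,1]$ of length at least $h/4$, and an interval of length $\ell$ contains a dyadic interval of length at least $\ell/4$. So outside an event of probability $8h^2$, the inequality $\ell\ge h$ implies $D^2\ge\ell/(4N)$. As $\ell\le1$, we conclude that
$$h^\lambda/2\le E[\ell]\le h+8h^2+4N\,E[D^2\wedge1].$$
For $p\le2$ we have $D^2\wedge1\le D^p$, and hence $E[D^p]\ge c\,h^\lambda/\log(1/h)$. For $p>2$ we use $\cW_p\ge\cW_2$.
\end{proof}

\end{document}
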